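# Entropy rate of chaotic binary sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting entropy rate of the sequence obtained by extracting $m$ low-order bits from each value of a chaotic orbit. For every polynomial map of degree at least two with an ergodic invariant density, this rate tends to $\min(m,h)$ as the extracted positions move away from the binary point, where $h$ is the Kolmogorov–Sinai entropy. The result holds under fixed- and floating-point representations, uniformly over the choice of positions. For $m\le h$, the mean value, the cross-covariance function and all higher-order correlations therefore approach those of fair coin tosses, uniformly in the order and in the lags. We bound the speed of convergence for Chebyshev maps. For Bernoulli and tent maps the same law holds in measure with respect to the slope, and it fails for a dense set of Bernoulli slopes above two.

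## I. Introduction

Binary sequences produced by chaotic maps are used as information sources, spreading sequences and key streams. The usual construction iterates a map and outputs selected bits of each value. The designer must decide how many bits to output, and which ones.

Kohda and Tsuneda [1] obtained exactly independent bits under symmetry assumptions on the map and on the extraction function. Cristea [2] studied the effect of the number representation. He computed the mean value of each bit for the uniform and arcsine densities, evaluated the cross-covariance formula of [1], and recommended extracting all fractional bits when the density is uniform. These criteria involve at most two bits at a time, so they cannot establish that a sequence is close to random.

The entropy rate accounts for dependence of every order, and it has been used to assess chaotic generators [3], [4]. It cannot exceed the Kolmogorov–Sinai entropy $h$ of the map. Sinai's factor theorem [5] shows that independent symbols of any entropy up to $h$ can be obtained, but by a non-explicit rule that depends on the map. For ordinary digits, discarding the leading ones improves the results of statistical tests [6], and the low-order digits of a single value with a density are nearly uniform [7], [8]. Statements about a fixed number of successive values give no lower bound on the entropy rate. To our knowledge, its limit for low-order bits has not been determined.

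We prove that this limit is $\min(m,h)$, the largest possible value, for every polynomial map of degree at least two with an ergodic invariant density. No symmetry, mixing rate or regularity of the density is required. The proof combines Birch's bound for hidden Markov processes [9], a collision argument in the spirit of the leftover hash lemma [10], and the method of arbitrary functions [11]. The new step is to show that the low-order bits along two different backward orbits behave like independent hash values.

Section II gives the definitions and results. Section III applies them to the maps of [2], and Section IV concludes. The proofs are in the appendix.

## II. Entropy rate of chaotic binary sequences

Let $x_n=\tau(x_{n-1})$, where $\tau:[0,1]\to[0,1]$. We assume that, apart from finitely many points, $[0,1]$ is the union of $N$ disjoint open intervals on which $\tau$ is $C^1$ with $\tau'\ne0$. The inverses of these branches are $g_1,\dots,g_N$. The value $x_0$ has an invariant density $f^*$, and $f^*(x)\,dx$ is ergodic. We write $\log$ for the logarithm in base 2.

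Fix an integer $e_{\min}\le-1$. The exponent and the bits of $x\in(0,1)$ are

$$e(x)=\max(\lfloor\log x\rfloor,e_{\min}),\qquad b_s(x)=\lfloor 2^{s-e(x)-1}x\rfloor \bmod 2,\quad s\ge1. \tag{1}$$

The choice $e_{\min}=-1$ gives the fixed-point representation. Smaller values give floating-point representations. As in the theoretical part of [2], the fractional part has unlimited length and the iteration is exact.

For a finite non-empty set $S$ of positions, put

$$W_S(x)=(b_s(x))_{s\in S},\qquad m=|S|,\qquad M=2^m,\qquad d=\min S.$$

We call $d$ the depth. The positions need not be consecutive. Let $A_n$ be the index of the branch containing $x_n$. We use two quantities:

1. the entropy rate of the extracted sequence,
$$\mathcal H(S)=\lim_{n\to\infty}\frac1n H\big(W_S(x_0),\dots,W_S(x_{n-1})\big);$$
2. the entropy of the map, $h=H(A_0\mid x_1)\le\log N$.

The number $h$ is the Kolmogorov–Sinai entropy. For the polynomial and piecewise linear maps below, it equals the Lyapunov exponent $\int\log|\tau'|\,f^*dx$ by Rokhlin's formula (see [12]). The known upper bound, recalled in Appendix i, states that

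$$\Delta(S):=\min(m,h)-\mathcal H(S)\ \ge 0. \tag{2}$$

### A. Limit of the entropy rate

For a word $w=(w_1,\dots,w_k)$ of branch indices, let $g_{w,j}=g_{w_j}\circ\dots\circ g_{w_1}$. We use the following nonlinearity condition.

**Condition (C).** For any two words $w,w'$ of length $k\ge2$ with $w_1\ne w_1'$, and any real numbers $\alpha_j,\beta_j$ not all zero, the function

$$\sum_{j=2}^k\big(\alpha_jg_{w,j}+\beta_jg_{w',j}\big) \tag{3}$$

has a non-zero derivative almost everywhere on its domain.

The index $j=1$ is omitted because symmetric maps satisfy relations such as $g_1+g_2=1$.

**Theorem 1.**

(a) *If $\tau$ satisfies* (C)*, then under either representation*

$$\lim_{d\to\infty}\ \sup_{S:\ \min S\ge d}\ \big|\mathcal H(S)-\min(|S|,h)\big|=0. \tag{4}$$

(b) *Every polynomial map of degree at least two satisfies* (C)*.*

Piecewise linear maps need separate treatment. Consider the Bernoulli map $px\bmod1$ with $p>1$, and the tent map $p(1-|1-2x|)$ with $1/2<p<1$. Each has a unique invariant density, which is ergodic [13], [14]. Their entropies are $\log p$ and $\log 2p$. Write $\Delta_p$ for (2) at the parameter $p$.

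**Theorem 2.**

(a) *For either family, either representation and any bounded open interval $\Pi$ of parameters,*

$$\lim_{d\to\infty}\ \sup_{S:\ \min S\ge d}\ \int_\Pi\Delta_p(S)\,dp=0.$$

(b) *Let $p=a/b>2$, with $a,b$ odd and coprime. For the Bernoulli map under fixed-point representation,*

$$\liminf_{s\to\infty}\Delta_p(\{s\})\ \ge\ 1-H_2\Big(\frac12+\frac1{2ab}\Big)>0,$$

*where $H_2$ is the binary entropy function.*

Part (b) shows that Theorem 1(a) is false without a nonlinearity condition.

### B. Speed of convergence

Let $X(\theta)=(1\pm\cos2\pi\theta)/2$, with a fixed sign. The Chebyshev map of degree $N\ge2$ is defined by $\tau(X(\theta))=X(N\theta)$. It has $h=\log N$ and the arcsine density

$$f^*(x)=\frac1{\pi\sqrt{x(1-x)}}. \tag{5}$$

The minus sign with $N=2$ gives the logistic map $4x(1-x)$.

**Theorem 3.** *For a Chebyshev map of degree $N$, there are $c,C>0$, depending only on $N$, $m$ and $e_{\min}$, such that every set $S$ of $m$ positions with depth $d\ge2$ satisfies*

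$$\Delta(S)\le\begin{cases}C\exp\big(-c\sqrt{d/\log d}\,\big),&2^m\ne N,\\[2pt] C\,(\log d)^{3/2}\,d^{-1/2},&2^m=N.\end{cases} \tag{6}$$

### C. Mean value and cross-covariance function

Write the words $W_S(x_0),W_S(x_1),\dots$ as one stream of bits. When $m\le h$, the single number $\Delta(S)$ controls the statistics studied in [2] and their analogues of every order.

**Corollary 1.** *Let $m\le h$ and $\varepsilon=\sqrt{\Delta(S)\ln2/2}$. Then:*

1. *No function of the preceding bits predicts a bit of the stream with probability above $1/2+\varepsilon$.*
2. *The sum modulo 2 of any non-empty finite set of bits has mean within $\varepsilon$ of $1/2$.*
3. *The covariance of any two distinct bits has modulus at most $\varepsilon$.*
4. *The whole stream can be coupled with independent fair bits so that, at each position, the two differ with probability at most $\varepsilon$.*

*Under* (C)*, $\varepsilon\to0$ as $d\to\infty$.*

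Exact equality at finite depth cannot be expected in (4). The next formula shows this, and it also gives the speed of a convergence observed numerically in [2].

**Proposition 1.** *For the density* (5)*, the mean value of $b_s$ is*

$$\langle b_s\rangle=\frac12+\kappa\big(1-2^{(e_{\min}+1)/2}\big)2^{-s/2}+O(2^{-s}),\qquad \kappa=\frac1\pi\sum_{k\ge0}(-1)^k\big(\sqrt{k+1}-\sqrt k\big)>0,$$

*where the implied constant may depend on $e_{\min}$.*

For Chebyshev maps under floating-point representation with $m\le h$, it follows that $\Delta(S)\ge1-H_2(\langle b_d\rangle)\ge c\,2^{-d}$ for large $d$.

## III. Application to usual chaotic maps

*Optimal extraction.* Let $\tau$ be a polynomial as in Theorem 1, and keep $m$ bits of every $k$-th value. Theorem 1 applies to the polynomial $\tau^k$, with $kh$ in place of $h$. Ergodicity of $\tau^k$ is not needed (Appendix iii). Thus every rate $m/k\le h$ is attained with $\varepsilon\to0$ in Corollary 1. By (2), a higher rate leaves a redundancy of at least $m-kh$ bits per word at every depth.

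*Logistic maps.* Theorem 1 covers $px(1-x)$ at every parameter with an ergodic invariant density. These parameters form a set of positive measure [15].

The case $p=4$ shows why covariances are insufficient. The two preimages $x$ and $1-x$ of a point are equally likely, and their fixed-point bits are complementary. All fixed-point cross-covariances at non-zero lags therefore vanish. Nevertheless $h=1$, so any set of positions carries at most one bit of entropy per iteration.

*Chebyshev polynomial of third order.* Here $h=\log3\approx1.585$. One deep bit per value is nearly random, and two deep bits carry nearly all the entropy of the map. Since $2^3<3^2$ and $2^{19}<3^{12}$, one may extract 3 bits from every second value, or 19 bits from every twelfth value. The rates are $1.5$ and about $1.583$ bits per iteration, and the first bound of (6) applies to both.

*Bernoulli and tent maps.* In [2], all 52 fractional bits of a double-precision value are extracted, with $p=3.99$ for the Bernoulli map and $p=0.99$ for the tent map. By (2), these 52 bits carry less than two bits and less than one bit of entropy per iteration, respectively, even when the iteration is exact.

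## IV. Conclusion

For polynomial maps, any $m$ sufficiently deep bits have entropy rate close to $\min(m,h)$, under either representation. The Lyapunov exponent is thus the exact threshold for the number of nearly independent fair bits that can be read from each value. Attaining it requires no partition adapted to the map and no post-processing beyond decimation.

The results concern exact iteration from a random initial value. A deterministic generator with finitely many states has entropy rate zero, and we make no claim about its long orbits or its cryptographic security. Two questions remain open here: the true order of $\Delta(S)$ for Chebyshev maps, and whether Theorem 2(a) holds pointwise for almost every slope.

## Appendix

### i. Upper bound

Clearly $\mathcal H(S)\le m$. The function $W_S$ has a finite number $K$ of jumps. On an interval where $A_0,\dots,A_{n-1}$ are fixed, each of $x_0,\dots,x_{n-1}$ is monotone in $x_0$. The first $n$ output words therefore take at most $nK+1$ values there, outside a null set. Hence $\mathcal H(S)$ is at most the entropy rate $H(A_0\mid A_1,A_2,\dots)$ of the branch indices.

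The points with a given infinite sequence of branch indices form an interval, possibly degenerate. If one such interval has positive probability, the ergodic process $(A_n)$ has an atom. It is then periodic, and its entropy rate is zero. Otherwise the countably many non-degenerate intervals have total probability zero. Then $(A_1,A_2,\dots)$ determines $x_1$ almost surely, and the entropy rate is $h$. This proves (2).

### ii. Equidistribution of deep bits

For $T\subset S$, let $\chi_T(x)=\prod_{s\in T}(-1)^{b_s(x)}$. Then

$$\mathbf 1\{W_S(x)=W_S(x')\}=\frac1M\sum_{T\subset S}\chi_T(x)\chi_T(x'). \tag{7}$$

Let $r$ be the 1-periodic function equal to $1$ on $[0,\frac12)$ and to $-1$ on $[\frac12,1)$. By (1), $(-1)^{b_s(x)}=r(2^{s-e(x)-2}x)$. The Fourier coefficients of $r$ are $2/(\pi ik)$ for odd $k$ and zero for even $k$. Its Fejér mean $r_K$ thus has only odd harmonics, and

$$|r_K|\le1,\qquad\sum_k|\hat r_K(k)|\le2+\ln K,\qquad\int_0^1|r-r_K|^2\le C/K. \tag{8}$$

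We will use the following fact.

**(F)** Fix $e\le-1$ and a non-empty $T\subset S$. Every frequency of $\prod_{s\in T}r_K(2^{s-e-2}x)$ is an odd multiple of $2^{\min T-e-2}$. Its modulus is therefore at least $2^{d-1}$.

**Lemma 1.** *Let $U$ be open in $\mathbb R$ or $\mathbb R^2$, and let $\gamma:U\to(0,1)^n$ be $C^1$. Suppose that $\nabla(\xi\cdot\gamma)\ne0$ almost everywhere, for each non-zero $\xi\in\mathbb R^n$. Fix $m$ and $\varphi\in L^1(U)$. Then*

$$\int_U\varphi\prod_{j=1}^n\chi_{T_j}(\gamma_j)\longrightarrow0\qquad(d\to\infty),$$

*uniformly over sets $S$ of size $m$ and subsets $T_j\subset S$ that are not all empty.*

*Proof.* We first show that, for every $\varphi\in L^1(U)$,

$$\int_U\varphi\,\exp(2\pi i\,\xi\cdot\gamma)\longrightarrow0\qquad(|\xi|\to\infty). \tag{9}$$

By compactness, it suffices to consider sequences with $\xi/|\xi|\to u$. Consider the functions $\mathbf 1_B\,\partial_l(u\cdot\gamma)$, where $B\subset U$ is a closed box and $\partial_l$ is a partial derivative. They span a dense subspace of $L^1(U)$. Indeed, a bounded function $\psi$ annihilating all of them satisfies $\psi\nabla(u\cdot\gamma)=0$ almost everywhere, so $\psi=0$.

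It is therefore enough to take $\varphi$ of this form. Replacing $u$ by $\xi/|\xi|$ in $\varphi$ changes the integral by $o(1)$. The integrand is then an exact derivative in the $l$-th variable, and its integral is $O(1/|\xi|)$. This proves (9).

Now split $\varphi$ according to the finitely many values of the exponents $e(\gamma_j)$, so that they may be treated as constants $e_j$. Replace each of the at most $mn$ factors $r$ by $r_K$. For fixed $K$, the resulting integral tends to zero uniformly, by (8), (F) and (9).

The error due to one replacement is at most

$$\int_U|\varphi|\,|r-r_K|(2^{s-e_j-2}\gamma_j).$$

By (9) for $|\varphi|$ and Weyl's criterion, this tends to $\|\varphi\|_1\int_0^1|r-r_K|$ as $s\to\infty$. Let $d\to\infty$ and then $K\to\infty$. ∎

### iii. Proof of Theorem 1(a)

If $|S|>N$ and $S'\subset S$ has $N$ elements, then $\Delta(S)\le\Delta(S')$, because $h\le N$. It is thus enough to treat each fixed $m$.

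*Backward orbits.* Extend $(x_n)$ to a stationary ergodic two-sided process. Put $y=x_0$, $\omega_j=A_{-j}$ and $V_j=W_S(x_{-j})$. Given $y$, the probability that $(\omega_1,\dots,\omega_t)=w$ is

$$\pi_w(y)=\frac{f^*(g_{w,t}(y))\,|g_{w,t}'(y)|}{f^*(y)},$$

with $\pi_w=0$ outside the domain of $g_{w,t}$. Let $I_0=0$ and $I_t=-\log\pi_{\omega_1\dots\omega_t}(y)$. By the chain rule for derivatives, $I_t=-\sum_{j=1}^t\log\pi_{\omega_j}(x_{1-j})$. The terms are stationary with mean $h$, so the ergodic theorem gives

$$I_t/t\to h\quad\text{almost surely}. \tag{10}$$

Fix $L$, and write $\omega=(\omega_1,\dots,\omega_L)$ and $V=(V_1,\dots,V_L)$. All outputs at times $n\ge0$ are functions of $y$. Hence, as in [9],

$$L\,\mathcal H(S)=H\big(V\mid W_S(x_0),W_S(x_1),\dots\big)\ge H(V\mid y). \tag{11}$$

*Collisions.* Given $y$, draw an independent copy $\omega'$ of $\omega$, with outputs $V'$. Let $Q=P(V'=V\mid y,\omega)$, so that $H(V\mid y)=E[-\log Q]$. We compare $Q$ with

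$$Z=Z(y,\omega)=\sum_{t=0}^L2^{-I_t}M^{t+1-L}.$$

This variable depends on $S$ only through $m$, and $Z\ge M^{1-L}$. We claim that, uniformly in $S$,

$$\limsup_{d\to\infty}E[Q/Z]\le1. \tag{12}$$

Summing over pairs of words of length $L$ gives

$$E[Q/Z]=\sum_{w,w'}\int\varphi_{w,w'}(y)\prod_{j=1}^L\mathbf 1\{W_S(g_{w,j}(y))=W_S(g_{w',j}(y))\}\,dy,$$

where $\varphi_{w,w'}=\pi_w\pi_{w'}f^*/Z(\cdot,w)$ is integrable.

Let $t$ be the length of the longest common prefix of $w$ and $w'$. If $t\le L-2$, keep only the indicators with $j\ge t+2$. The curve $(g_{w,j},g_{w',j})_{t+2\le j\le L}$ is a curve from (C) composed with the diffeomorphism $g_{w,t}$ (the identity if $t=0$). It therefore satisfies the hypothesis of Lemma 1. Expanding the $L-t-1$ indicators by (7), we find that the term for $(w,w')$ is at most

$$M^{t+1-L}\int\varphi_{w,w'}+o(1).$$

For $t\ge L-1$ this bound is trivial.

Given $(y,\omega)$, the probability that $\omega'$ shares exactly its first $t$ symbols with $\omega$ is at most $2^{-I_t}$. The sum of the main terms is therefore at most $E[Z/Z]=1$. This proves (12).

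*Entropy bound.* By Jensen's inequality,

$$H(V\mid y)\ge E[-\log Z]-\log E[Q/Z].$$

Bounding $Z$ by $L+1$ times its largest term gives

$$-\log Z\ge L\min(m,h)-\max_{0\le t\le L}(th-I_t)-m-\log(L+1).$$

The maximum lies in $[0,Lh]$ and is $o(L)$ almost surely by (10). Its expectation is thus $L\delta_L$ with $\delta_L\to0$. From (11) and (12),

$$\limsup_{d\to\infty}\ \sup_{|S|=m,\ \min S\ge d}\Delta(S)\le\delta_L+\frac{m+\log(L+1)}L.$$

Letting $L\to\infty$ proves (4). ∎

Ergodicity was used only for (2) and (10). Both pass from $\tau$ to $\tau^k$ with $kh$ in place of $h$: the decimated output has entropy rate at most $k\mathcal H(S)$, and $I_t$ becomes $I_{kt}$. This justifies the decimation in Section III.

### iv. Proof of Theorem 1(b)

Let $\tau$ have degree $D\ge2$. Put $u_j=g_{w,j}$, $v_j=g_{w',j}$ and $u_0=v_0=y$. Suppose that the derivative of (3) vanishes on a set of positive measure. By analyticity, (3) is constant on an interval.

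Continue the algebraic functions $u_j,v_j$ to a ray $(y_*,+\infty)$, along a complex path avoiding the finitely many critical values of $\tau^k$. The constancy of (3) persists, as do the identities

$$\tau(u_j)=u_{j-1},\qquad\tau(v_j)=v_{j-1},\qquad G(u_1,v_1)=0.$$

Here $G(u,v)$ is the polynomial $(\tau(u)-\tau(v))/(u-v)$, and the last identity holds because $w_1\ne w_1'$.

As $y\to+\infty$, both $|u_j|$ and $|v_j|$ have order $y^{1/D^j}$, and

$$(v_j/u_j)^D=(1+o(1))\,v_{j-1}/u_{j-1}.$$

By induction and continuity, $v_j/u_j$ tends to a limit $\zeta_j$, with $\zeta_j^D=\zeta_{j-1}$ and $\zeta_0=1$. Dividing $G(u_1,v_1)=0$ by $u_1^{D-1}$ gives $1+\zeta_1+\dots+\zeta_1^{D-1}=0$. Hence $\zeta_1\ne1$.

For $j\ge2$, the root of unity $\zeta_j$ is not real. Indeed, $\zeta_j=1$ would give $\zeta_1=1$. If $\zeta_j=-1$, then $\zeta_j^{D^j}=1$ forces $D$ to be even, and again $\zeta_1=\zeta_j^{D^{j-1}}=1$.

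Let $j\ge2$ be the least index with $(\alpha_j,\beta_j)\ne(0,0)$. Divide (3) by $u_j$ and let $y\to+\infty$. The constant and all terms of larger index tend to zero, leaving $\alpha_j+\beta_j\zeta_j=0$. This is impossible, since $\alpha_j,\beta_j$ are real and $\zeta_j$ is not. ∎

### v. Proof of Theorem 2

(a) We first verify (C) with the derivative replaced by the gradient in $(y,p)$. Let $q$ be the reciprocal of the absolute slope. The inverse branches are $g_a(y)=c_a+\sigma_aqy$, with $\sigma_a=\pm1$. For the Bernoulli map, $c_a=(a-1)q$ and $\sigma_a=1$. For the tent map, $(c_a,\sigma_a)$ is $(0,1)$ or $(1,-1)$. By induction,

$$g_{w,j}(y)=\epsilon_j\big(q^jy+P_j(q)\big),\qquad\epsilon_j=\sigma_{w_1}\cdots\sigma_{w_j},\qquad P_j=qP_{j-1}+\epsilon_jc_{w_j},\quad P_0=0.$$

Denote the corresponding quantities for $w'$ by $\tilde\epsilon_j$ and $\tilde P_j$. Since $w_1\ne w_1'$, the polynomial $P_j-\tilde P_j$ has degree exactly $j$ for the Bernoulli map and exactly $j-1$ for the tent map.

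The function (3) is a polynomial in $(y,q)$. If its gradient vanishes on a set of positive area, it is constant. The coefficient of $yq^j$ then gives $\alpha_j\epsilon_j+\beta_j\tilde\epsilon_j=0$, so (3) equals $\sum_{j\ge2}\alpha_j\epsilon_j(P_j-\tilde P_j)$. These polynomials have distinct positive degrees. Hence all $\alpha_j$ and $\beta_j$ vanish.

Now repeat Appendix iii with $p$ uniform on $\Pi$, conditioning on $(y,p)$ instead of $y$. The number of branches is bounded on $\Pi$. The densities have a jointly measurable version, being $L^1$ limits of Cesàro averages of transfer operator iterates of the constant function [16]. Lemma 1 in two variables gives (12). Relation (10) holds for each $p$, and bounded convergence again gives $\delta_L\to0$. The final inequality of Appendix iii then bounds the average of $\Delta_p(S)$ over $\Pi$.

(b) Under fixed-point representation, $(-1)^{b_s(\tau(x))}=r(2^{s-1}px)$. The periodic function $r(t)r(pt)$ has mean

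$$\int_0^1r(bt)\,r(at)\,dt=\sum_{k\text{ odd}}\frac4{\pi^2abk^2}=\frac1{ab}.$$

Apply the Riemann–Lebesgue lemma for bounded periodic functions. The bits $b_s(x_0)$ and $b_s(x_1)$ become fair, and their probability of being equal tends to $\frac12+\frac1{2ab}$. Since $h>1$ and $\mathcal H(\{s\})\le H(b_s(x_1)\mid b_s(x_0))$, the claim follows. ∎

### vi. Proof of Theorem 3

Constants may depend on $N$, $m$ and $e_{\min}$. It suffices to treat large $d$.

Represent the orbit as $x_{-j}=X(\theta_j)$, where each $\theta_j$ is uniform on $[0,1)$ and $\theta_{j-1}=N\theta_j\bmod1$. Inequality (11) holds with $\theta_0$ in place of $y$. Given $\theta_0$, the $N^L$ backward paths of length $L$ are equally likely. A conditionally independent second path is

$$\theta_j'=\theta_j+a/N^j\bmod1,\qquad 1\le j\le L,$$

where $a$ is uniform on $\{0,\dots,N^L-1\}$ and independent of $\theta_L$. Its outputs are $V_j'$.

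Call level $j$ *separated* if $N^j\nmid2a$. Since $N^j\mid2a$ implies $N^{j-1}\mid a$, level $j$ is separated whenever $N^{j-1}\nmid a$.

**Lemma 2.** *Let $L=\lfloor c\sqrt{d/\log d}\rfloor$, with $c>0$ small enough and $d$ large. Fix $a$, and let*

$$F=\prod_{j=1}^L\chi_{T_j}(X(\theta_j))\,\chi_{T_j'}(X(\theta_j')),\qquad T_j,T_j'\subset S.$$

*If $T_j\cup T_j'\ne\emptyset$ at some separated level, then $|E F|\le\eta:=(MN)^{-L}$.*

*Proof.* Replace each of the at most $2mL$ factors $r$ by $r_K$. Each interval of constant exponent contains a whole number of periods of the factor, because $s\ge2$. The density (5) belongs to $L^{3/2}$. By Hölder's inequality and (8), the total error is at most $CLK^{-1/3}$.

Write $\theta=\theta_L$. Divide $[0,1)$ into at most $CN^L$ intervals on which all $2L$ exponents are constant. On each interval, the new product is a combination of functions $\exp(2\pi i\Phi)$, with coefficients of total modulus at most $(2+\ln K)^{2mL}$, where

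$$\Phi(\theta)=\sum_{j=1}^L\Big(\xi_jX(N^{L-j}\theta)+\xi_j'X(N^{L-j}\theta+a/N^j)\Big).$$

At the separated level in the hypothesis, (F) gives $\max(|\xi_j|,|\xi_j'|)\ge2^{d-1}$. Also $|\sin(2\pi a/N^j)|\ge2N^{-L}$. For real $\xi,\xi'$ we have $|\xi+\xi'\exp(i\phi)|\ge\max(|\xi|,|\xi'|)\,|\sin\phi|$. Thus the coefficient of $\Phi'$ at the frequency $N^{L-j}$ has modulus at least $\lambda:=2^dN^{-L}$, and $\lambda\ge1$ for large $d$.

We use the Turán–Nazarov inequality [17]. It states that a trigonometric polynomial $P$ with $n$ terms and coefficients $c_k$ satisfies

$$\sum_k|c_k|\le(C_0/|B|)^{n-1}\sup_B|P|$$

for every set $B\subset[0,1)$ of positive measure, where $C_0$ is an absolute constant. Since $\Phi'$ has at most $2L$ terms, the set $\{|\Phi'|\le\sqrt\lambda\}$ has measure at most $C_0\lambda^{-1/(4L)}$.

The degree of $\Phi'$ is at most $N^{L-1}$. The complement of that set therefore splits into at most $CN^L$ intervals on which $\Phi'$ is monotone. By the first-derivative test, the integral of $\exp(2\pi i\Phi)$ over any subinterval of one of them is $O(\lambda^{-1/2})$. Its integral over any interval in $[0,1)$ is thus at most $CN^L2^{-d/(4L)}$ in modulus. Altogether,

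$$|EF|\le CLK^{-1/3}+CN^{2L}(2+\ln K)^{2mL}\,2^{-d/(4L)}.$$

Take $K=(MN)^{6L}$. The first term is at most $\eta/2$ for large $L$. The logarithm of the second is at most

$$C'L\log L-\frac d{4L}\le\Big(C'c-\frac1{4c}\Big)\sqrt{d\log d}.$$

For small $c$ and large $d$, the second term is also at most $\eta/2$. ∎

By (7) and Lemma 2, for fixed $a$ and any set $J$ of separated levels,

$$P(V_j=V_j'\text{ for all }j\in J)\le M^{-|J|}+\eta. \tag{13}$$

*Case $M<N$.* Let $\mathcal G=(\theta_0,V_1,\dots,V_{L-1})$. It determines all outputs later in time than $V_L$, so $\mathcal H(S)\ge H(V_L\mid\mathcal G)$. For $T\ne\emptyset$, put $B_T=E[\chi_T(X(\theta_L))\mid\mathcal G]$. Apply the Cauchy–Schwarz inequality over $\theta_0$ and the $M^{L-1}$ values of $(V_1,\dots,V_{L-1})$:

$$(E|B_T|)^2\le M^{L-1}E\Big[\chi_T(X(\theta_L))\,\chi_T(X(\theta_L'))\prod_{j<L}\mathbf 1\{V_j=V_j'\}\Big].$$

Level $L$ is separated except with probability at most $N^{1-L}$. When it is separated, (7) writes the integrand as an average of products covered by Lemma 2. Hence $(E|B_T|)^2\le2(M/N)^{L-1}$.

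Shannon entropy is at least collision entropy, so Parseval's identity gives

$$\Delta(S)\le E\log\Big(1+\sum_{T\ne\emptyset}B_T^2\Big)\le2\sum_{T\ne\emptyset}E|B_T|\le3M\,(M/N)^{(L-1)/2}.$$

*Case $M>N$.* Put $\nu_j=\lfloor N\theta_j\rfloor$. Given $\theta_0$, these digits are independent and uniform, and they determine the path. Therefore

$$H(V_1,\dots,V_n\mid\theta_0)=n\log N-H(\nu_1,\dots,\nu_n\mid\theta_0,V_1,\dots,V_n).$$

Expand the last entropy by the chain rule. For $t\le n-L$, the term for $\nu_{t+1}$ is at most $H(\nu_{t+1}\mid\theta_t,V_{t+1},\dots,V_{t+L})$. Stationarity and (11), with $n\to\infty$, give

$$\Delta(S)\le H(\nu_1\mid\theta_0,V_1,\dots,V_L).$$

The conditioning determines $\nu_1$ unless a path with $N\nmid a$ has the same outputs. For such $a$, the levels $2,\dots,L$ are separated. By (13) and a union bound,

$$\Delta(S)\le(\log N)\,N^L(M^{1-L}+\eta)\le C\,(N/M)^L.$$

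*Case $M=N$.* Let $t\le L$ be the largest integer with $N^t\mid a$. A given value $t$ has probability at most $N^{-t}$, and all levels $j\ge t+2$ are then separated. By (13),

$$P(V=V')\le\eta+\sum_{t=0}^LN^{-t}M^{t+1-L}\le(L+2)N^{1-L}.$$

Jensen's inequality gives $H(V\mid\theta_0)\ge-\log P(V=V')$. By (11), $\Delta(S)\le\log(N(L+2))/L$.

Substituting the value of $L$ in the three cases proves (6). ∎

### vii. Proofs of Corollary 1 and Proposition 1

*Corollary 1.* Condition each of the $m$ bits of a word on all earlier bits of the two-sided stream. The resulting entropies sum to $\mathcal H(S)=m-\Delta(S)$, so each is at least $1-\Delta(S)$. This remains true when only a finite past is used.

Let $\frac12+u$ be the conditional probability that a given bit equals 1. Pinsker's inequality gives $1-H_2(\frac12+u)\ge2u^2/\ln2$, and hence $E|u|\le\varepsilon$. This proves statement 1. Statements 2 and 3 follow by conditioning on the bits preceding the last one involved. For statement 4, use Marton's sequential coupling [18]: at each step, couple the next bit with a new fair bit so that they differ with conditional probability $|u|$. ∎

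*Proposition 1.* For $s\ge2$, the primitive of $(-1)^{b_s}$ vanishing at 0 is bounded by $2^{-s}$. The integral of $(-1)^{b_s}$ against a function of bounded variation is therefore $O(2^{-s})$.

Subtract from (5) the function $1/(\pi\sqrt x)$ on $(0,2^{e_{\min}+1})$ and the function $1/(\pi\sqrt{1-x})$ on $(\frac12,1)$. The remainder has bounded variation. On the first interval, $(-1)^{b_s(x)}=r(x/(2\delta_0))$ with $\delta_0=2^{e_{\min}+1-s}$. On the second, it equals $-r((1-x)/(2\delta_1))$ almost everywhere, with $\delta_1=2^{-s}$.

Integration over successive half-periods gives

$$\int_0^\infty r\Big(\frac u{2\delta}\Big)\frac{du}{\pi\sqrt u}=2\kappa\sqrt\delta,$$

and truncating this integral at a fixed positive point changes it by $O(\delta)$. Hence

$$1-2\langle b_s\rangle=2\kappa\big(\sqrt{\delta_0}-\sqrt{\delta_1}\big)+O(2^{-s}),$$

which is the stated formula. The series for $\kappa$ alternates with strictly decreasing terms, so $\kappa>0$. ∎
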